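\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tight Bounds for Dynamic Planar Ray Shooting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the query time of ray shooting in a dynamic connected planar
subdivision on a pointer machine. For $n$ edges, the best known bounds have
been $O(\log^2 n)$ per query and per update, whereas a static subdivision
admits $O(\log n)$ query time. We give a linear-space structure with
$O(\log^2 n/\log\log n)$ query time and $O(\log^{2+\eps} n)$ amortized update
time. More generally, an update time $t_u$ between $\log^{2+\eps} n$ and $n$
allows a query time of $O(\log^2 n/\log t_u)$. We prove a matching lower bound
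for deterministic structures whose updates examine the input by orientation
tests, coordinate comparisons and slope comparisons. For such structures,
logarithmic queries and polylogarithmic updates are therefore incompatible.
The same lower bound holds, with no restriction on the computations performed,
for reporting a shortest path inside a face, even if the path has only
$O(\log n)$ edges.
\end{abstract}

\section{Introduction}

Ray shooting is one of the basic search problems on a planar subdivision: given
a ray, find the first edge that it hits. If the subdivision is connected and
static, linear space and $O(\log n)$ query time
suffice~\cite{CEG94,CG89,HS95}. A shortest path with $k$ edges between two
points of a face can likewise be reported in $O(\log n+k)$ time~\cite{GH89}. In
the dynamic case, edges are inserted and deleted, so faces split and merge.
Chiang, Preparata and Tamassia~\cite{CPT96} support updates and both queries in
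$O(\log^3 n)$ time, plus the output size. Goodrich and Tamassia~\cite{GT97}
reduced this to $O(\log^2 n)$ by maintaining a balanced geodesic triangulation.

For vertical rays, that is, for point location, the dynamic query time has
since been brought down to $O(\log n)$~\cite{CN18,N21}. Cheng and
Lau~\cite{CL20} even obtained distribution-sensitive point location in a
dynamic convex subdivision, by placing a \emph{slab tree} on top of the
triangulation of Goodrich and Tamassia. For rays of arbitrary direction, to our
knowledge, the bounds of~\cite{GT97} have not been improved and no
superlogarithmic lower bound is known. In particular, it has been open whether
the static query time can be retained with polylogarithmic updates.

We answer this question for pointer machines. Let $t_u$ be the amortized update
time and let $t_q$ be the worst-case query time. For any fixed $\eps>0$ and
$\log^{2+\eps}n\le t_u\le n$, we achieve $t_q=O(\log^2 n/\log t_u)$. In the
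other direction, we prove that
\[
t_q=\Omega\left(\frac{\log^2 n}{\log(2+t_u/\log n)}\right)
\]
for $t_u\le n^{1/30}$. For shortest path reporting, this holds for every
deterministic pointer machine. A ray-shooting query outputs a single edge, so a
further assumption is needed there. We assume that updates access the
coordinates through orientation tests, coordinate comparisons and slope
comparisons; queries may compute anything. Thus the optimal ray-shooting time
with polylogarithmic updates is $\Theta(\log^2 n/\log\log n)$ in this model. We
claim no lower bound for the RAM.

The upper bound uses a table that resembles the slab tree~\cite{CL20} and
borrows its terminology. The
search space is cut into slabs, and the objects that span a slab are stored in
order in a \emph{gap tree}. A gap holds pointers to the few secondary
structures in which the search can continue. Our table has one level
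and no weights, and it searches the space of lines. Slabs go back to Dobkin and
Lipton~\cite{DL76}, and the use of bitangents to subdivide the space of lines
is familiar from the visibility complex~\cite{PV96}. The lower bound combines
the counting of nearby memory cells~\cite{C90,CLiu04}, a digit-reversal order
of operations as in~\cite{PD06}, and an adversary in the style of Erickson and
Seidel~\cite{ES95}.

\section{Overview}

A ray passes through $O(\log n)$ regions of a balanced geodesic triangulation,
and the method of~\cite{GT97} performs a binary search in each. The search is
needed even for a chain that the ray misses, since the ray may miss it
narrowly. We want to traverse many regions with $O(1)$ such searches.
Section~\ref{sec:dyn} shows that this suffices and derives the upper bound,
Theorem~\ref{thm:upper}.

Section~\ref{sec:table} supplies the required structure, the \emph{slab table}.
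The boundary of a group of regions is cut into disjoint convex pieces, and the
endpoints of their common tangents are marked. The position of a line among the
marked vertices then reveals all pieces that it crosses, with at most two
exceptions. The table is built without scanning the chains, so it can be
recomputed after an update.

Section~\ref{sec:lower} constructs a subdivision in which a batch of few
updates opens many lines of sight. Each line grazes about $\log n/\log t_u$
convex chains. The grazed vertices can be chosen so that all of them are far
apart in memory, and reaching each one costs $\Omega(\log n)$ steps. This gives
Theorem~\ref{thm:path} on shortest paths. Section~\ref{sec:ray} shows that a
ray-shooting query must reach the same vertices, which gives
Theorem~\ref{thm:ray}.

\section{Dynamic connected subdivision}
\label{sec:dyn}

Let $\mathcal S$ be a connected subdivision of a fixed polygon, with $n$
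straight edges. An \emph{update} inserts or deletes an edge so that
$\mathcal S$ remains connected and no edges cross. A vertex appears with its
first edge and disappears with its last. A query ray starts in a bounded face.
We assume general position: no two vertices lie on a vertical line, no three
are collinear, and the line of a query ray is non-vertical and contains no
vertex. Logarithms are binary.

\subsection{Dynamic geodesic triangulation}

Three points on the boundary of a face and the shortest paths between them form
a \emph{geodesic triangle}. The region enclosed by the paths is empty or a
\emph{deltoid}, which is a simple polygon with three convex vertices joined by
three reflex chains, its \emph{sides}. We use the following properties of the
linear-space structure of Goodrich and Tamassia~\cite{GT97}.

\begin{itemize}
\item[(G1)] Each bounded face has a red-black tree. Its internal nodes are
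geodesic triangles, and a tree edge corresponds to the shortest path that two
triangles share. The deltoids tile the face, and their vertices are vertices of
$\mathcal S$. Every side is stored in a balanced search tree. The deltoids
incident to a given edge of the tiling can be found in $O(\log n)$ time.

\item[(G2)] An update takes $O(\log^2 n)$ time. It changes $O(\log n)$ edges of
the tiling and \emph{alters} $O(\log n)$ nodes. Here a node is altered if it is
new, or if its deltoid, its neighbors or its black-height change.
\end{itemize}

We also store the edges of the tiling in the linear-space point location
structure of Chan and Nekrich~\cite{CN18}, in the version with $O(\log n)$
query time and $O(\log^{1+\eps}n)$ amortized update time.

The next property is well known~\cite{CEG94,GT97}.

\begin{lemma}
\label{lem:path}
The deltoids met by a segment inside a face belong to nodes that lie, in the
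same order, on a simple path of the tree.
\end{lemma}
\begin{proof}
The shortest path of a tree edge separates the deltoids on the two sides of
that edge. The segment is itself a shortest path, so it crosses this path at
most once. Hence the walk in the tree that visits the nodes in order uses no
edge twice.
\end{proof}

\subsection{Ray shooting}

Consider a set of at most $h$ deltoids of one face. A \emph{door} is an edge
that two of them share and that is not an edge of $\mathcal S$. The \emph{room}
of the set is the union of the open deltoids and the open doors.
Lemma~\ref{lem:table} below builds a \emph{slab table} for a room in
$h^{O(1)}\log n$ time and $h^{O(1)}$ space. For a ray that starts in the room,
the table finds the edge at which the ray first leaves the room, in
$O(\log h+\log n)$ time.

Let $B$ be a parameter with $\log^\eps n\le B\le n$, and let
$r=\lfloor c\log B\rfloor$ for a small constant $c>0$. The \emph{ball} of a
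node consists of the $O(2^r)$ nodes within tree distance $r$ of it. Every node
stores the slab table for the deltoids in its ball. We choose $c$ so that
$2^r$ tables can be built in $O(B\log n)$ time and stored in $O(B)$ space.

A query first locates the deltoid that contains the origin of the ray. Suppose
that the current point of the ray is in the deltoid of a node $\mu$. The table
of $\mu$ returns an edge $e$. If $e$ belongs to $\mathcal S$, it is the answer.
Otherwise, we find the deltoid beyond $e$ and continue from a point just past
$e$.

\begin{lemma}
\label{lem:query}
A query takes $O(\log^2 n/\log B)$ time.
\end{lemma}
\begin{proof}
If $e$ does not belong to $\mathcal S$, the deltoid beyond it is outside the
ball of $\mu$, since $e$ is not a door. So each round advances more than $r$
steps along the path in Lemma~\ref{lem:path}, which has length $O(\log n)$.
There are $O(\log n/\log B)$ rounds of $O(\log n)$ time each.
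\end{proof}

\subsection{Handling updates}

We first update the structures of~\cite{GT97} and~\cite{CN18}, in
$O(\log^{2+\eps}n)$ amortized time by (G2). A ball that contains no altered
node is unchanged, and its table remains valid. We rebuild the tables of the
remaining $O(2^r\log n)$ balls in $O(B\log^2 n)$ time. Everything is rebuilt,
with a new value of $B$, whenever $n$ has doubled or halved.

The tables use $O(nB)$ space. This can be reduced when
$\log B=O(\sqrt{\log n})$. Let $a$ be a constant such that a table has size
$O(2^{ar})$. Keep tables only at nodes of black-height at least $ar$. There are
$O(n/2^{ar})$ such nodes, so the space is $O(n)$. At any other node, the query
crosses the single deltoid by binary searches on its sides. A simple path has
$O(r)$ of these nodes, which adds $O(r\log n)=O(\log^2 n/\log B)$ time.

\begin{theorem}
\label{thm:upper}
Fix $\eps>0$ and let $\log^\eps n\le B\le n$. A connected subdivision with $n$
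edges can be maintained deterministically on a pointer machine with the
following performance.
\begin{itemize}
\item A ray-shooting query takes $O(\log^2 n/\log B)$ worst-case time.
\item An update takes $O(B\log^2 n)$ amortized time.
\item The space is $O(nB)$, and it is $O(n)$ if $\log B=O(\sqrt{\log n})$.
\end{itemize}
\end{theorem}

\begin{corollary}
Ray shooting can be supported in $O(\log^2 n/\log\log n)$ time with
$O(\log^{2+\eps}n)$ amortized update time and linear space. It can also be
supported in $O(\log n)$ time with $O(n^\eps)$ amortized update time.
\end{corollary}

\section{Slab table}
\label{sec:table}

Fix a room $U$ formed by at most $h$ deltoids.

\subsection{Structure definition}

A side turns by less than $\pi$, so it splits into at most two $x$-monotone
chains. Remove the doors from these chains and call the remaining chains
\emph{walls}. There are fewer than $h$ doors, because a face cut along
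diagonals has a tree as its dual graph. Hence there are $O(h)$ walls. A wall is
a \emph{floor} if its deltoid is above it, and a \emph{ceiling} otherwise.
Floors are graphs of concave functions, and ceilings are graphs of convex
functions.

The vertical lines through the endpoints of the walls divide the plane into
open \emph{strips}. If a wall has vertices inside a strip, their convex hull is
a \emph{bulge}. A wall edge that lies in no bulge is a \emph{link}; an edge
that occurs in two walls gives one link. There are $O(h^2)$ bulges and links,
which we call \emph{objects}. They cover the walls.

\begin{lemma}
\label{lem:disjoint}
The objects are disjoint from $U$. The bulges are pairwise disjoint, and any
two objects have at most a vertex in common.
\end{lemma}
\begin{proof}
Fix a strip. Every wall spans it or misses it. From bottom to top, the spanning
walls alternate between floors and ceilings, where a ceiling is listed first if
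it shares an edge with a floor. The part of $U$ in the strip lies between each
floor and the next ceiling. Two walls have no common vertex inside the strip,
as they cannot both have a reflex angle there.

The \emph{chord} of a spanning wall joins its points on the two boundary lines
of the strip. The chords have the same vertical order as the walls. Consider a
floor $W$. Its bulge lies strictly above its chord and nowhere above $W$. The
preceding wall, if any, is a ceiling. That ceiling and its bulge lie nowhere
above the chord of the ceiling, and hence nowhere above the chord of $W$. The
same follows for all earlier walls and their bulges. The next wall is a ceiling
strictly above $W$, and all later walls and bulges lie on or above that
ceiling. So the bulge of $W$ avoids $U$, the other walls and their bulges.
Ceilings are symmetric. Finally, a link meets a bulge of its own wall only in
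an endpoint, and links do not cross.
\end{proof}

The boundary of the convex hull of two bulges consists of an arc of each bulge
and two connecting edges, the \emph{bridges}. \emph{Mark} the endpoints of all
links, and the endpoints of the bridges of all pairs of bulges. There are
$O(h^4)$ marked vertices. Every object contains one.

We now pass to the space of lines. The slopes of the lines through two marked
vertices divide the slope axis into $h^{O(1)}$ \emph{slabs}. For a slope
$\theta$, the \emph{height} of a point $(x,y)$ is $y-\theta x$. The order of
the marked vertices by height is the same for all slopes in a slab. We store
this order in a balanced search tree, the \emph{gap tree} of the slab. A
\emph{gap} is a position between two consecutive vertices, or before the first,
or after the last. All lines in a gap have the same marked vertices above them.
A gap stores the following.

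\begin{itemize}
\item {\sc Crossing list:} For each object that has marked vertices on both
sides of the gap, choose a segment joining two such vertices. These segments do
not cross, by Lemma~\ref{lem:disjoint}, so all lines in the gap meet them in
the same order. We store them in this order in a balanced search tree.

\item {\sc Lower suspect:} Among the bulges whose marked vertices are all below
the gap, the one that contains the highest marked vertex, if there is such a
bulge.

\item {\sc Upper suspect:} Symmetrically, among the bulges whose marked
vertices are all above the gap, the one that contains the lowest marked vertex.
\end{itemize}

A bulge is represented by its $x$-range and a pointer to the search tree of its
side. Its vertices are not copied.

\subsection{Querying}

The suspects are the only objects that a line can cross without separating
their marked vertices.

\begin{lemma}
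\label{lem:suspect}
If a line $\ell$ in a gap meets an object, then that object is represented in
the crossing list of the gap or is one of its two suspects.
\end{lemma}
\begin{proof}
Suppose that $\ell$ meets an object $A$ that is not represented in the list.
Then $A$ is a bulge and, say, all its marked vertices are below $\ell$. Let
$A'$ be any other bulge whose marked vertices are all below $\ell$. Let $C$ be
the convex hull of $A\cup A'$, and let $u$ be the highest endpoint of their two
bridges. Let $H$ be the open halfplane of points higher than $u$. It contains
$\ell$, so it meets $A$.

The part of the boundary of $C$ in $H$ is a single arc that avoids both
bridges. So this arc belongs to one of the two bulges, and by convexity that
bulge contains $C\cap H$. As $H$ meets $A$ and the bulges are disjoint, this
bulge is $A$. Taking closures, every point of $C$ that is at least as high as
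$u$ lies in $A$. Thus $u$ is a marked vertex of $A$ that is higher than all of
$A'$. Since $A'$ was arbitrary, $A$ is the lower suspect.
\end{proof}

Consider a ray with origin in $U$, and let $\ell$ be its line. If the slope of
$\ell$ bounds a slab, we rotate the ray infinitesimally. We find the slab of
$\ell$, then its gap, and then the first segment in the crossing list that is
hit by the ray. These three searches take $O(\log h)$ time. We intersect the
ray with the object of that segment and with the two suspects. Each is a
segment or a convex polygon, so this takes $O(\log n)$ time by binary search.
We return the edge that contains the nearest intersection.

This is correct for the following reason. The ray stays in $U$ until it first
meets a wall. By Lemma~\ref{lem:disjoint}, that point is also its first point
on any object, say on $A$. The objects meet $\ell$ in disjoint intervals, none
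of which contains the origin. So if $A$ is represented in the crossing list,
its segment is the first one hit by the ray. Otherwise, $A$ is a suspect by
Lemma~\ref{lem:suspect}.

\subsection{Construction}

\paragraph{Walls.} The sides are split into monotone chains by binary search.
To find the doors, take each pair of a concave chain and a convex chain and
look for a common edge $e$. Let $f$ and $f'$ be the edges at the current nodes
of their two search trees. If $f=f'$, we are done. Otherwise, suppose that
$\mathrm{slope}(f)\le\mathrm{slope}(f')$. Slopes decrease along the concave
chain and increase along the convex one, so $e$, if it exists, is strictly to
the left of $f$ or of $f'$. It is then to the left of whichever of the two has
the larger left endpoint, and we descend in that tree. The other case is
symmetric. Each pair takes $O(\log n)$ time.

\paragraph{Objects and marks.} The links and the ends of the bulges are found
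by $O(h^2)$ searches by $x$-coordinate. The outer common tangents of two
disjoint convex polygons can be found in $O(\log n)$ time, without a separating
line~\cite{KS95}. We do this for the $O(h^4)$ pairs of bulges.

\paragraph{Gaps.} The rest involves only the marked vertices and takes
$h^{O(1)}$ time. We sort the slopes. The order of two vertices in a slab
follows from their $x$-order and the position of their slope relative to the
slab. Of two segments in a crossing list, one lies on one side of the line
through the other, so orientation tests give their order.

\begin{lemma}
\label{lem:table}
The slab table of a room with at most $h$ deltoids can be built in
$h^{O(1)}\log n$ time and $h^{O(1)}$ space. For a ray that starts in the room,
it finds the first wall edge hit in $O(\log h+\log n)$ time.
\end{lemma}

\section{Lower bound: shortest paths}
\label{sec:lower}

\subsection{Model}

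The memory consists of cells. A cell holds two pointers and any amount of other
data. Each vertex has one cell, its \emph{record}, which holds its coordinates.
Every operation starts with a pointer to a fixed root cell. An update also
receives up to four pointers, its \emph{handles}, which identify the edge and
its place in the subdivision. An operation \emph{touches} a cell when it
obtains a pointer to it, either at the start, or by reading a cell that it has
touched, or by creating the cell. Each touch costs one step. An operation may
store in a touched cell a pointer to a touched cell. Other computation is free.

The structure is deterministic. On subdivisions with at most $n$ edges, a query
takes at most $t_q$ steps and leaves the memory as it found it. Building a
subdivision and then updating it takes at most $t_u$ steps per inserted or
deleted edge, amortized over the whole sequence. No bound on the space is
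assumed. A \emph{shortest path query} gives two points in a face, and it must
touch the record of every vertex at which the shortest path between them bends.

Let $n$ be large and let $1\le t_u\le n^{1/30}$. Let $M$ be the largest even
integer that is at most $n^{1/3}/\log n$. Define
\begin{gather*}
D=\left\lfloor\frac{\log M}{8}\right\rfloor,\qquad
K=\max\left\{64,\left\lceil\frac{48\,t_u}{D}\right\rceil\right\},\qquad
L=\left\lfloor\frac{\log M}{8\log K}\right\rfloor,\\
Q=K^L,\qquad \Lambda=\left\lfloor\frac{M}{2Q}\right\rfloor,\qquad N=4M^2L.
\end{gather*}
Then $L\ge1$, and $t_u$, $K$, $Q$ and $2^D$ are all at most $M^{1/8}$. Our goal
is to show that
\begin{equation}
\label{eq:goal}
t_q\ \ge\ \frac{DL}{4}\ =\ \Omega\left(\frac{\log^2 n}{\log(2+t_u/\log n)}\right).
\end{equation}

\subsection{The subdivision}

Define a concave chain $c_{M-1},\dots,c_0$, listed from left to right, as
follows. The vertex $c_\sigma$ has $x$-coordinate $-\sigma$, we have
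$c_0=(0,0)$, and the edge $c_\sigma c_{\sigma-1}$ has slope $\sigma M-1/2$. If
$m$ is an integer with $\lfloor m/M\rfloor=\sigma$, then the line through
$c_\sigma$ with slope $m$ has all other vertices of the chain strictly below it.

For a sufficiently small rational $\delta>0$ and integers $j\in[1,L]$,
$y\in[1,N]$ and $\sigma\in[0,M-1]$, let
\[
v(j,y,\sigma)=(j,y)+\delta c_\sigma .
\]
The points $(j,y+1/2)$, for integers $j\in[0,L+1]$ and $y\in[0,N]$, are called
\emph{posts}. \emph{Fence} $j$ is a path through the posts with abscissa $j$
from bottom to top. In fences $0$ and $L+1$, consecutive posts are joined by an
edge. In the other fences, the posts $(j,y-1/2)$ and $(j,y+1/2)$ are joined by
a path through $v(j,y,M-1),\dots,v(j,y,0)$. The last edge of this path is the
\emph{gate} $(j,y)$. Finally, we join the lowest posts of consecutive fences,
and also the highest ones. This subdivision has $O(LNM)=O(n/\log n)$ edges.

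\subsection{Batches}

A \emph{batch} is specified by three integers
\[
b\in(M^2L,\,2M^2L],\qquad s\in[0,M^2/2),\qquad \lambda\in[1,\Lambda].
\]
It has one query for each digit string $t=(t_1,\dots,t_L)\in\{0,\dots,K-1\}^L$.
Define
\begin{gather*}
g_t(x)=b+sx+M\lambda\sum_{i=1}^{L}t_iK^{L-i}(x-i),\\
\tau(t)=\sum_{i=1}^{L}t_iK^{L-i},\qquad
\sigma(t)=\lfloor s/M\rfloor+\lambda\tau(t).
\end{gather*}
As $\lambda\tau(t)<M/2$, we have $\sigma(t)<M$, and $g_t(x)\in[1,N]$ for
$x\in[0,L+1]$. The slope $m$ of $g_t$ satisfies
$\lfloor m/M\rfloor=\sigma(t)$. The \emph{targets} of $t$ are the vertices
$v(j,g_t(j),\sigma(t))$ for $j\in[1,L]$. They lie on the line $\ell_t$ obtained
by translating the graph of $g_t$ by $\delta c_{\sigma(t)}$. Different strings
have different values of $\sigma(t)$, so a batch has $QL$ distinct targets.

The batch is executed by calling {\sc Phase}$(L)$. When {\sc Phase}$(j)$ is
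called, the digits $t_{j+1},\dots,t_L$ have been fixed.

\medskip
\noindent{\sc Phase}$(j)$:
\begin{enumerate}
\item If $j=0$, ask query $t$ and return.
\item For each prefix $u=(t_1,\dots,t_{j-1})$, let $y_u=g_t(j)$, which does not
depend on $t_j$, and let $y'_u$ be the maximum of $g_t(j+1)$ over $t_j$. Insert
an edge, called a \emph{tether}, between the posts $(j,y_u+1/2)$ and
$(j+1,y'_u+1/2)$. Then delete the gate $(j,y_u)$.
\item For $t_j=0,\dots,K-1$, call {\sc Phase}$(j-1)$.
\item Undo the updates of step~2 in reverse order.
\end{enumerate}

{\sc Phase}$(j)$ is called $K^{L-j}$ times, and for $j\ge1$ each call makes
$4K^{j-1}$ updates of its own. So a batch has $Q$ queries but only $4LQ/K$
updates, and it restores the initial subdivision.

\begin{lemma}
\label{lem:valid}
During a batch, the subdivision is connected and no edges cross. The only
vertices on $\ell_t$ are the targets of $t$. When query $t$ is asked, the part
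of $\ell_t$ between fences $0$ and $L+1$ meets the subdivision only at these
targets, and the edges incident to them lie below $\ell_t$.
\end{lemma}
\begin{proof}
Fix a call of {\sc Phase}$(j)$. Let $t$ and $t'$ be two strings with its fixed
suffix whose first difference is $t_i<t'_i$ with $i<j$. For $x\in[j,j+1]$,
\[
\frac{g_{t'}(x)-g_t(x)}{M\lambda}
\ \ge\ K^{L-i}(x-i)-\sum_{k=i+1}^{j}(K-1)K^{L-k}(x-k)
\ \ge\ K^{L-j}(x-i)\ >\ 0 .
\]
So over $[j,j+1]$ the lines with different prefixes form disjoint bundles in
lexicographic order. They have integer heights at $x=j$ and $x=j+1$. The tether
of $u$ is therefore at least $1/2$ above the bundle of $u$ and at least $1/2$
below the next bundle. Thus the tethers cross neither each other nor these
lines. For small $\delta$, they also avoid the translated lines, and they meet
the fences only at their endpoints.

Deleting gates breaks fence $j$ into pieces. The lowest piece is attached to
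the bottom boundary. Every other piece begins at a post that is tethered to
fence $j+1$. Connectivity follows by induction from $j=L$ down to $j=1$.

When query $t$ is asked, the gate $(j,g_t(j))$ is absent for each $j\in[1,L]$.
For small $\delta$, the part of fence $j$ above this gate is strictly above
$\ell_t$. By the choice of the chain $c_{M-1},\dots,c_0$, the part below the
gate is strictly below $\ell_t$ except for the target. No post lies on
$\ell_t$.
\end{proof}

\subsection{General position}
\label{sec:position}

Apply a shear $(x,y)\mapsto(x+\gamma y,y)$, with a small rational $\gamma>0$
that makes the $x$-coordinates of all vertices distinct. Let $P$ be the
resulting placement of the vertices, and keep the name $\ell_t$ for the sheared
lines. All coordinates in $P$ are rational and positive, and
Lemma~\ref{lem:valid} still holds. Let $\xi=-\pi$ and
\[
T(x,y)=\left(\frac{-1}{x-\xi},\ \frac{y}{x-\xi}\right).
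\]
On the halfplane $x>\xi$, this projective map preserves segments, orientations
and the order of $x$-coordinates. Its purpose will be seen in
Section~\ref{sec:ray}. For a function $\varphi$, let $P[\varphi]$ be the
placement that moves each vertex $(x,y)$ of $P$ to $T(x,y+\varphi(x,y))$. If
$\varphi$ is small enough, every subdivision in every batch remains free of
crossings.

The input that we give to the structure is $P_0=P[-\zeta x^2]$ for a small
$\zeta>0$. Any three collinear vertices of $P$ become a strictly concave
triple, so $P_0$ is in general position.

\subsection{The cost of a batch}

Call two vertices \emph{close} at a given time if some cell reaches both of
their records by paths of at most $D$ pointers. In Section~\ref{sec:ray}, where
a step may be a test on up to four vertices, we also call two vertices close if
they have taken part in the same test. A batch is \emph{spread} if no two of
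its targets are close when it begins.

\begin{lemma}
\label{lem:spread}
If the updates so far have taken at most $3nt_u$ steps, there is a spread
batch.
\end{lemma}
\begin{proof}
There are at most $3nt_u$ cells and tests. A cell reaches fewer than $2^{D+1}$
cells by paths of at most $D$ pointers. So there are $O(nt_u4^D)$ close pairs.

Choose $(b,s,\lambda)$ uniformly among the $M^4L\Lambda/2$ possibilities. Fix
two distinct pairs $(t,j)$ and $(t',j')$, and fix two vertices. We claim that
at most $M$ choices make these vertices the $j$-th target of $t$ and the
$j'$-th target of $t'$. If $t=t'$, the two vertices determine $g_t$, and then
each of the $\Lambda\le M$ values of $\lambda$ determines $b$ and $s$. If
$t\ne t'$, the vertices determine
$\sigma(t)-\sigma(t')=\lambda(\tau(t)-\tau(t'))$, hence $\lambda$, and hence
$\lfloor s/M\rfloor$. Each of the $M$ remaining values of $s$ then determines
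$b$ through $g_t(j)$. This proves the claim.

We have $n=O(M^3\log^3 n)$ and $\Lambda\ge M/(4Q)$. The probability that two
targets are close is therefore at most
\[
(QL)^2\cdot O(nt_u4^D)\cdot\frac{2}{M^3L\Lambda}
=O\left(\frac{Q^3t_u4^D\log^4 n}{M}\right)
=O\left(\frac{\log^4 n}{M^{1/4}}\right)<1. \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:cost}
Suppose that the updates and queries of every spread batch together touch the
records of all its targets. Then \eqref{eq:goal} holds.
\end{lemma}
\begin{proof}
Build the subdivision, and then run $R=\lceil nK/(4LQ)\rceil$ batches. This
makes at most $3n$ updates in total, so by Lemma~\ref{lem:spread} each batch
can be chosen to be spread. In one of these batches, the updates take at most
\[
3nt_u/R\ \le\ 12LQt_u/K\ \le\ DLQ/4
\]
steps. We consider this batch.

Call a cell or a pointer \emph{old} if it was present when the batch began. An
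\emph{entry} is the root or a handle of an update in the batch. There are at
most $16LQ/K+1\le LQ/2$ entries. Consider the first time in the batch that an
old cell is touched. A pointer written during the batch leads to a cell that
has already been touched. So either the cell is an entry, or it is reached by
an old pointer from an old cell touched earlier, which we call its parent. This
defines a forest of old pointers whose roots are entries. It contains the
records of all $QL$ targets.

The batch is spread, so no cell is within distance $D$ of two target records in
this forest. In particular, each tree has at most one target record of depth
less than $D$. Hence at least $LQ/2$ target records have depth at least $D$.
For each of them, take the record and its $D-1$ nearest ancestors. These sets
are pairwise disjoint, so the batch takes at least $DLQ/2$ steps. Its $Q$
queries account for at least $DLQ/4$ of them, and one query takes at least
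$DL/4$ steps.
\end{proof}

\begin{theorem}
\label{thm:path}
Every deterministic pointer machine structure that reports shortest paths in a
dynamic connected subdivision with amortized update time $t_u\le n^{1/30}$ has
query time $\Omega(\log^2 n/\log(2+t_u/\log n))$. This holds even if every
reported path has $O(\log n/\log(2+t_u/\log n))$ edges.
\end{theorem}
\begin{proof}
We describe query $t$ before $T$ is applied. The targets of $t$ lie on the
strictly concave curve $y=\ell_t(x)-\zeta x^2$. Take a point $p$ of this curve
between fences $0$ and $1$, and a point $q$ of it between fences $L$ and $L+1$.
By Lemma~\ref{lem:valid}, for small $\zeta$ the path from $p$ through the $L$
targets to $q$ crosses no edge. At each target it bends around the edges below
it, so it is taut. The map $T$ preserves this property. A bounded face of a
connected subdivision is simply connected, so a taut path in it is the shortest
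path. Thus the query must touch all targets of $t$, and Lemma~\ref{lem:cost}
applies.
\end{proof}

\section{Lower bound: ray shooting}
\label{sec:ray}

A \emph{test} determines the orientation of three vertices, compares the $x$-
or $y$-coordinates of two vertices, or compares the slopes of two lines that
each pass through two vertices. A structure is \emph{comparison-based} if its
updates access coordinates only by tests on vertices whose records they have
touched, at one step per test. In particular, coordinates are stored only in
the records. A query may compute anything from the ray and the contents of the
cells that it touches.

We show that the tests made by the updates cannot certify that a ray passes
over a target.

\begin{lemma}
\label{lem:adversary}
Let $v_1,\dots,v_L$ be the targets of a query $t$. There are a ray $\rho$ and
placements $P',P'_1,\dots,P'_L$ in general position, for which every batch is
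free of crossings, such that:
\begin{enumerate}
\item[(i)] Every test has the same outcome in $P'$ as in $P_0$.
\item[(ii)] $P'_j$ differs from $P'$ only in the position of $v_j$. A test has
the same outcome in both unless it involves $v_j$ and another target of $t$.
\item[(iii)] At the time of query $t$, the ray $\rho$ first hits fence $L+1$ in
$P'$, and it first hits an edge incident to $v_j$ in $P'_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
All placements will arise from small vertical displacements of $P$, followed by
$T$. Comparisons of $x$-coordinates are not affected. The map $T$ sends the
line $y=\alpha+\beta x$ to a line of slope $-(\alpha+\beta\xi)$. So a slope
comparison after $T$ compares the heights of two lines at $x=\xi$ before $T$.
It follows that, with the $x$-coordinates of $P$ fixed, each remaining test
returns the sign of a linear form $F$ in the $y$-coordinates before $T$. We
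write $F(\varphi)$ for the value of $F$ on the values of $\varphi$ at the
vertices of $P$, so the outcome in $P[\varphi]$ is the sign of
$F(y)+F(\varphi)$. We ignore trivial tests, such as comparing a pair with
itself.

If $F(y)\ne0$, small displacements do not change the outcome. Call the test
\emph{degenerate} if $F(y)=0$. The coordinates of $P$ are rational and $\xi$ is
transcendental. So a comparison of $y$-coordinates, which compares two values
of $y/(x-\xi)$, is never degenerate. A slope comparison is degenerate only if
its two lines coincide. Hence a degenerate test involves three or four vertices
that lie on one line $g$, and $F$ vanishes on affine functions of $x$.
Moreover, $F(x^2)\ne0$. This is clear for an orientation test. For a slope
comparison of two pairs with abscissae $\{x_1,x_2\}\ne\{x_3,x_4\}$,
\[
F(x^2)=\pm\bigl((x_1+x_2-x_3-x_4)\,\xi-(x_1x_2-x_3x_4)\bigr)\ne0 .
\]
The outcome of a degenerate test in $P_0$ is the sign of $F(-x^2)$.

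Write $\ell=\ell_t$ and define
\[
\psi(x,y)=-(y-\ell(x))^2(1+\eta x^2)
\]
for a small $\eta>0$. Consider a degenerate test on a line $g\ne\ell$. If $g$
is not parallel to $\ell$, then $(y-\ell(x))^2$ restricted to $g$ is
$\kappa x^2$ plus an affine function, for some $\kappa>0$. So
$F(\psi)=\kappa F(-x^2)+O(\eta)$. If $g$ is parallel to $\ell$ at vertical
distance $\kappa>0$, then $F(\psi)=\kappa^2\eta F(-x^2)$. There are finitely
many tests, so we can fix $\eta$ such that $F(\psi)$ has the sign of $F(-x^2)$
in all these cases.

Let $P'=P[\zeta\psi-\zeta'x^2]$, where $\zeta'>0$ is sufficiently small
compared with $\zeta$. Degenerate tests on lines other than $\ell$ are decided
by the term $\zeta\psi$. Since $\psi$ vanishes on $\ell$, degenerate tests on
$\ell$ are decided by the term $-\zeta'x^2$. This proves (i).

To obtain $P'_j$, give $v_j$ a positive displacement of at most $\zeta'$
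instead, chosen to keep general position. This is a change of $O(\zeta')$, so
it can affect only degenerate tests on $\ell$ that involve $v_j$. The only
vertices of $P$ on $\ell$ are the targets of $t$, which proves (ii).

Let $\rho$ follow the image of $\ell$ to the right, from a point between fences
$0$ and $1$. In $P'$, the targets are strictly below this line, and every other
vertex is on the same side of it as in $P$. In $P'_j$, the vertex $v_j$ is above
it. So (iii) follows from Lemma~\ref{lem:valid}.
\end{proof}

\begin{theorem}
\label{thm:ray}
Every deterministic comparison-based pointer machine structure for ray shooting
in a dynamic connected subdivision with amortized update time
$t_u\le n^{1/30}$ has query time $\Omega(\log^2 n/\log(2+t_u/\log n))$.
\end{theorem}
\begin{proof}
Run the updates on $P_0$, and consider query $t$ of a spread batch. By
Lemma~\ref{lem:adversary}(i), the same updates on $P'$ would have produced the
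same memory, apart from the coordinates in the records. As query $t$, we take
the execution of the query $\rho$ on $P'$. It has at most $t_q$ steps, and it
follows pointers of the same memory graph. This is all that the proof of
Lemma~\ref{lem:cost} uses about a query.

Suppose that no update of the batch has touched the record of $v_j$ so far.
Then no test has involved $v_j$ together with another target of $t$. Indeed, no
test in the batch has involved $v_j$, and no earlier test has involved two
targets because the batch is spread. By Lemma~\ref{lem:adversary}(ii), the
updates on $P'$ and on $P'_j$ produce memories that differ only in the
coordinates in the record of $v_j$. By Lemma~\ref{lem:adversary}(iii), the
answers to $\rho$ differ. So the query touches the record of $v_j$.

Thus every target is touched by an update of the batch or by its query, and
Lemma~\ref{lem:cost} applies.
\end{proof}

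The structure of Theorem~\ref{thm:upper} is comparison-based. The construction
in Section~\ref{sec:table} uses only tests, and a table stores no coordinates.
The updates of~\cite{GT97} and~\cite{CN18} need the coordinates for ordering by
$x$, for sidedness, and for finding tangents, which can be done with
orientation tests~\cite{KS95}. Taking $B=\Theta(t_u/\log^2 n)$, we obtain
matching bounds.

\begin{corollary}
Fix $\eps>0$ and let $\log^{2+\eps}n\le t_u\le n^{1/30}$. Among deterministic
comparison-based pointer machine structures with amortized update time
$O(t_u)$, the optimal query time for ray shooting in a dynamic connected
subdivision is $\Theta(\log^2 n/\log t_u)$.
\end{corollary}

\section{Conclusion}

On a comparison-based pointer machine with polylogarithmic updates, ray
shooting in a connected subdivision takes $\Theta(\log^2 n/\log\log n)$ time.
This separates it from static ray shooting and from dynamic point location. For
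shortest path reporting, Theorem~\ref{thm:path} shows that the query time
of~\cite{GT97} is within a factor $O(\log\log n)$ of the best possible.

Several questions remain. Can that last factor be removed for shortest paths?
Can ray-shooting queries and updates both take $o(\log^2 n)$ time? Our bounds
show only that one of them needs $\Omega(\log^2 n/\log\log n)$. Finally, the
lower bounds charge for following pointers, and it would be interesting to know
how much random access can save.

\begin{thebibliography}{99}

\bibitem{CN18}
T.M. Chan and Y.~Nekrich.
Towards an optimal method for dynamic planar point location.
{\em SIAM Journal on Computing}, 47(6):2337--2361, 2018.

\bibitem{C90}
B.~Chazelle.
Lower bounds for orthogonal range searching: I. The reporting case.
{\em Journal of the ACM}, 37(2):200--212, 1990.

\bibitem{CEG94}
B.~Chazelle, H.~Edelsbrunner, M.~Grigni, L.J. Guibas, J.~Hershberger,
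M.~Sharir, and J.~Snoeyink.
Ray shooting in polygons using geodesic triangulations.
{\em Algorithmica}, 12(1):54--68, 1994.

\bibitem{CG89}
B.~Chazelle and L.J. Guibas.
Visibility and intersection problems in plane geometry.
{\em Discrete and Computational Geometry}, 4:551--581, 1989.

\bibitem{CLiu04}
B.~Chazelle and D.~Liu.
Lower bounds for intersection searching and fractional cascading in higher
dimension.
{\em Journal of Computer and System Sciences}, 68(2):269--284, 2004.

\bibitem{CL20}
S.-W. Cheng and M.-K. Lau.
Dynamic distribution-sensitive point location.
In {\em Proceedings of the 36th International Symposium on Computational
Geometry}, 2020. arXiv:2003.08288.

\bibitem{CPT96}
Y.-J. Chiang, F.P. Preparata, and R.~Tamassia.
A unified approach to dynamic point location, ray shooting, and shortest paths
in planar maps.
{\em SIAM Journal on Computing}, 25(1):207--233, 1996.

\bibitem{DL76}
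D.P. Dobkin and R.J. Lipton.
Multidimensional searching problems.
{\em SIAM Journal on Computing}, 5(2):181--186, 1976.

\bibitem{ES95}
J.~Erickson and R.~Seidel.
Better lower bounds on detecting affine and spherical degeneracies.
{\em Discrete and Computational Geometry}, 13:41--57, 1995.

\bibitem{GT97}
M.T. Goodrich and R.~Tamassia.
Dynamic ray shooting and shortest paths in planar subdivisions via balanced
geodesic triangulations.
{\em Journal of Algorithms}, 23(1):51--73, 1997.

\bibitem{GH89}
L.J. Guibas and J.~Hershberger.
Optimal shortest path queries in a simple polygon.
{\em Journal of Computer and System Sciences}, 39(2):126--152, 1989.

\bibitem{HS95}
J.~Hershberger and S.~Suri.
A pedestrian approach to ray shooting: Shoot a ray, take a walk.
{\em Journal of Algorithms}, 18(3):403--431, 1995.

\bibitem{KS95}
D.~Kirkpatrick and J.~Snoeyink.
Computing common tangents without a separating line.
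In {\em Proceedings of the 4th Workshop on Algorithms and Data Structures},
pages 183--193, 1995.

\bibitem{N21}
Y.~Nekrich.
Dynamic planar point location in optimal time.
In {\em Proceedings of the 53rd Annual ACM Symposium on Theory of Computing},
2021.

\bibitem{PD06}
M.~P\u{a}tra\c{s}cu and E.D. Demaine.
Logarithmic lower bounds in the cell-probe model.
{\em SIAM Journal on Computing}, 35(4):932--963, 2006.

\bibitem{PV96}
M.~Pocchiola and G.~Vegter.
The visibility complex.
{\em International Journal of Computational Geometry and Applications},
6(3):279--308, 1996.

\end{thebibliography}

\end{document}
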